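\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hf}{H_{\mathrm{fin}}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{The homological Conley index and the fixed point index:\\ the acyclic case and beyond}}
\author{Claude}
\date{Autonomous unpublished manuscript}

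\begin{document}

\maketitle

\begin{abstract}
Let $X$ be an isolated invariant set, with finite \v{C}ech Betti numbers, of a local homeomorphism $f$ of an oriented $d$-manifold. We prove a Poincar\'e duality of dimension $d-2$ for the complement of the stable and unstable sets near $X$, and draw two consequences. First, for every $d\ge3$ and either orientation type, we determine all rational homological Conley indices of acyclic continua, degree by degree and up to conjugacy. Second, for $d=3$ and without acyclicity, we describe the difference between the fixed point index $i(f^n,X)$ and the Lefschetz number $\Lambda(f^n|_X)$. The description is an exact characterization when the integral cohomology of $X$ is finitely generated. In particular, if $f$ reverses orientation and its eigenvalues on $\check H^1(X)$ have modulus one, then $i(f,X)\le\Lambda(f|_X)$. For acyclic continua this is the inequality $i(f,X)\le1$ of Hern\'andez-Corbato, Le Calvez and Ruiz del Portal.
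\end{abstract}

\section{Introduction}

Let $M$ be an oriented smooth $d$-manifold without boundary, for instance $\R^d$. By a \emph{local homeomorphism} we mean a homeomorphism $f$ between two open subsets of $M$ which either preserves orientation or reverses it. Its \emph{sign} $\eps$ is $1$ or $-1$ accordingly. A compact invariant set $X$ is \emph{isolated} if it is the largest invariant subset of one of its neighborhoods. Coefficients are rational unless we say otherwise. We say that $X$ has \emph{finite type} if its \v{C}ech cohomology $\check H^*(X)$ is finite-dimensional. This is the condition under which the Lefschetz numbers
$$\Lambda(f^n|_X)=\sum_r(-1)^r\trace\big((f^*)^n\,|\,\check H^r(X)\big)$$
are defined. A continuum is \emph{acyclic} if $\check H^r(X)=0$ for all $r\ge1$.

The homological discrete Conley index of $X$ in degree $r$ is a shift equivalence class of linear maps. It contains a single automorphism up to conjugacy, which we denote $h_r(f,X)$. These automorphisms determine the fixed point indices of the iterates of $f$, see \cite[equation (2)]{HLR}:
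\begin{equation}\label{eq:lef}
i(f^n,X)=\sum_r(-1)^r\trace\big(h_r(f,X)^n\big).
\end{equation}
Index sequences are conveniently written in terms of the \emph{normalized sequences} $\sigma^k$, where $\sigma^k_n=k$ if $k$ divides $n$ and $\sigma^k_n=0$ otherwise.

Our starting point is the work of Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR} on acyclic continua. They proved that $1+\trace(h_1(f,X)^n)$ counts the fixed points of the $n$-th iterate of a self-map of a finite set, and that all higher traces vanish when $\trace h_1(f,X)=-1$. They also proved that the index sequences of orientation-reversing local homeomorphisms of $\R^3$ at such sets are exactly the finite integer combinations $\sum a_k\sigma^k$ with $a_1\le1$ and $a_k\le0$ for odd $k>1$. The orientation-preserving case had been settled for fixed points in \cite{LRS}.

The closest later work is due to Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS}, who allow continuous maps and arbitrary continua. They express the first index in terms of a permutation of the essential branches of the unstable set and of a subspace of $\check H^1(X)$ which depends on that set. For $X$ of finite type they show that $i(f,X)=\Lambda(f|_X)$ if no essential branch is fixed. They also derive index computations in dimensions $2$ and $3$.

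We address two questions. Which homological indices actually occur for acyclic continua? What replaces the three-dimensional characterization of \cite{HLR} when $X$ is not acyclic? Both are answered by studying the stable and unstable sets together.

Let $W^s$ and $W^u$ be the sets of points whose forward, respectively backward, orbit stays in a given isolating neighborhood of $X$. Consider the germs at $X$ of the open sets
$$\cV=M,\qquad \cL=M\setminus X,\qquad \cU=M\setminus W^s,\qquad \cS=M\setminus W^u,\qquad \cE=\cU\cap\cS.$$
Note that $\cL=\cU\cup\cS$. The cohomology of a germ, or of a pair of germs, is defined by a direct limit over the neighborhoods of $X$, and $f^*$ acts on it. We keep only its \emph{finite part} $\Hf^*$, the union of its finite-dimensional invariant subspaces. The first theorem says that, for $\Hf^*$, the link $\cL$ behaves like a closed $(d-1)$-manifold cut into two parts $\cU$ and $\cS$ by a closed hypersurface $\cE$.

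\begin{theorema}
Let $X$ be an isolated invariant set of finite type of a local homeomorphism $f$ of sign $\eps$. The spaces $\Hf^*$ of the five germs and of their pairs are finite-dimensional. They satisfy the exact sequences of pairs and triples, and the Mayer--Vietoris sequence of $\cL=\cU\cup\cS$. Moreover:
\begin{itemize}
\item[(i)] $\Hf^*(\cV)=\check H^*(X)$, and the action of $f^*$ on $\Hf^r(\cV,\cU)$ is dual to $h_r(f,X)$.
\item[(ii)] For every $r\in\Z$, the cup product induces perfect pairings
$$\Hf^r(\cV,\cU)\times\Hf^{d-r}(\cV,\cS),\qquad \Hf^r(\cU)\times\Hf^{d-1-r}(\cU,\cE),\qquad \Hf^r(\cE)\times\Hf^{d-2-r}(\cE)$$
with values in $\Q$, and $f^*$ multiplies each of them by $\eps$.
\end{itemize}
\end{theorema}

The first pairing is a version for germs of Szymczak's duality \cite{Sz}. The other two are what allow us to treat non-acyclic sets.

In degree zero, Theorem A produces a finite bipartite graph on which $f$ acts. It is a tree when $X$ is an acyclic continuum and $d\ge3$, and this leads to a classification. A \emph{colored} graph is a finite graph whose vertices are divided into two classes $J$ and $J'$, each edge joining $J$ to $J'$. Its edge set is denoted $E$, and its automorphisms are required to preserve $J$ and $J'$. The \emph{reduced permutation automorphism} of a permutation of $J$ is its action on the vectors of $\Q^J$ with coordinate sum zero. The indices of acyclic attractors and repellers are computed in \cite[Subsection 3.2]{HLR}, so we leave them aside.

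\begin{theoremb}
Fix $d\ge3$ and $\eps=\pm1$, and let $u_r:H_r\to H_r$, $r\ge0$, be automorphisms of finite-dimensional rational vector spaces. The following are equivalent.
\begin{itemize}
\item[(1)] Some local homeomorphism $f$ of $\R^d$ of sign $\eps$ has an isolated invariant acyclic continuum $X$, neither an attractor nor a repeller, with $h_r(f,X)$ conjugate to $u_r$ for all $r$.
\item[(2)] The same holds with $X$ a single point.
\item[(3)] $H_r=0$ unless $1\le r\le d-1$, and there is a colored tree with at least one edge, with an automorphism $\tau$, such that:
\begin{itemize}
\item[$\bullet$] $u_1$ and $\eps u_{d-1}$ are conjugate to the reduced permutation automorphisms of $\tau|_J$ and $\tau|_{J'}$, respectively;
\item[$\bullet$] for $2\le r\le d-2$, the eigenvalues of $u_r$ are algebraic integers, and there is a decomposition $H_r=\bigoplus_{e\in E}H_{r,e}$ with $u_r(H_{r,e})=H_{r,\tau(e)}$.
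\end{itemize}
\end{itemize}
\end{theoremb}

The restrictions on traces found in \cite{HLR} can be read from (3). Indeed, the fixed vertices of $\tau$ span a non-empty subtree. So if no vertex of $J$ is fixed, then no edge and exactly one vertex of $J'$ is fixed, and all traces of degree $r>1$ vanish. Decompositions indexed by unstable branches appear in \cite{HLR,HRS}. Theorem B adds the tree and the decomposition over its edges, and shows that there are no further restrictions.

In dimension three, acyclicity can be removed. Eigenvalues are always complex and counted with multiplicity.

\begin{theoremc}
Let $X$ be an isolated invariant set of finite type of a local homeomorphism $f$, of sign $\eps$, of an oriented $3$-manifold. There are integers $a_k$ and a subfamily $\lambda_1,\dots,\lambda_g$ of the eigenvalues of $f^*$ on $\check H^1(X)$ such that, for all $n\ge1$,
\begin{equation}\label{eq:C}
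i(f^n,X)-\Lambda(f^n|_X)=\sum_{k\ge1}a_k\sigma^k_n+\sum_{j=1}^g\big(\lambda_j^n+\eps^n\lambda_j^{-n}\big),
\end{equation}
and
\begin{itemize}
\item[(a)] only finitely many $a_k$ are non-zero, and if $\eps=-1$ then $a_k\le0$ for every odd $k$.
\end{itemize}
If $\check H^1(X;\Z)$ is finitely generated, then also
\begin{itemize}
\item[(b)] the polynomial $\prod_j(s-\lambda_j-\eps\lambda_j^{-1})$ belongs to $\Z[s]$.
\end{itemize}
Conversely, given integers $a_k$ and non-zero complex numbers $\lambda_j$ satisfying (a) and (b), formula \eqref{eq:C} holds for some local homeomorphism of $\R^3$ of sign $\eps$ and some isolated invariant compact connected submanifold $X$.
\end{theoremc}

The inequality $i(f,X)\le1$ of \cite{HLR} becomes the following.

\begin{corollary}\label{cor:ineq}
Let $X$ be an isolated invariant set of finite type of an orientation-reversing local homeomorphism $f$ of an oriented $3$-manifold. Then
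$$i(f,X)\le\Lambda(f|_X)+\sum_\lambda\max\{0,\operatorname{Re}(\lambda-\lambda^{-1})\},$$
where $\lambda$ runs over the eigenvalues of $f^*$ on $\check H^1(X)$. If they all have modulus one, then
$$i(f,X)\le\Lambda(f|_X),$$
and in that case $X$ contains a fixed point whenever $\Lambda(f|_X)<0$.
\end{corollary}
\begin{proof}
Take real parts in \eqref{eq:C} with $n=1$ and use $a_1\le0$. If $|\lambda|=1$, then $\lambda-\lambda^{-1}$ is purely imaginary.
\end{proof}

The correction term is needed, and it is attained in examples where it is arbitrarily large; see Section \ref{sec:remarks}. When the action on $\check H^1(X)$ is integral with spectrum on the unit circle, we can prescribe it and list all index sequences. The case $m=0$ below gives the list of \cite{HLR}.

\begin{corollary}
Let $A\in GL_m(\Z)$ have all its eigenvalues on the unit circle. Consider the orientation-reversing local homeomorphisms $f$ of $\R^3$ and their isolated invariant continua $X$ such that $\check H^2(X)=0$ and $f^*|\check H^1(X)$ is conjugate to $A$. Their index sequences are exactly
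$$i(f^n,X)=1-\trace A^n+\sum_k a_k\sigma^k_n,$$
where the $a_k$ are integers, almost all zero, and $a_k\le0$ for every odd $k$.
\end{corollary}
\begin{proof}
By Kronecker's theorem the eigenvalues of $A$ are roots of unity. The last sum in \eqref{eq:C} is the trace of the $n$-th power of a rational matrix, by \eqref{eq:main} below. For odd $n$ it is purely imaginary, hence zero. By Subsection \ref{subsec:seq} it is a finite integer combination of the $\sigma^k$ with $k$ even. This proves necessity.

For the converse, take a standard handlebody $Y$ of genus $m$. Slides, exchanges and flips of handles realize generators of $GL_m(\Z)$, and a reflection acts trivially on $H^1(Y)$. So some orientation-reversing diffeomorphism of $Y$ induces $A$. Its eigenvalues on $H^1(\partial Y)$ are the numbers $\lambda$ and $-1/\lambda$, for $\lambda$ an eigenvalue of $A$, so its traces there again involve only even $k$. Now apply Proposition \ref{prop:real3}.
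\end{proof}

Section \ref{sec:prelim} collects the algebra we need and recalls filtration pairs. In Section \ref{sec:graph} we define the graph and deduce from Theorem A the necessary conditions in Theorems B and C. Section \ref{sec:radial} constructs the examples which prove the converses. Theorem A is proved in Section \ref{sec:proof}, independently of Sections \ref{sec:graph} and \ref{sec:radial} except for the definitions in Subsection \ref{subsec:germs}. The last section discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Leray reduction and tame modules}

A vector space with an automorphism $t$ is a module over the principal ideal domain $R=\Q[t,t^{-1}]$. Its finite part $H_{\rm fin}$ is its torsion submodule. If $t$ is merely an endomorphism of $H$, we can form the localization $H[t^{-1}]$, and this operation is exact. For finite-dimensional $H$ it gives the \emph{Leray reduction} of $t$, its restriction to $\bigcap_n t^nH$. Leray reduction commutes with passing to the dual.

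Call an $R$-module \emph{tame} if $H=H_{\rm fin}\oplus H_{\rm div}$, where $H_{\rm fin}$ is finite-dimensional and $H_{\rm div}$ is a vector space over $\Q(t)$.

\begin{lemma}\label{lem:tame}
Kernels, cokernels and extensions of tame modules are tame. An exact sequence of tame modules remains exact on finite parts.
\end{lemma}
\begin{proof}
We have $H_{\rm div}=qH$ for any non-zero $q\in R$ which kills $H_{\rm fin}$. Hence a morphism of tame modules is the direct sum of a map of finite parts and a $\Q(t)$-linear map. This proves everything except the claim on extensions. Let $F$ be a finite-dimensional module and $D$ a $\Q(t)$-vector space. A non-zero polynomial which kills $F$ acts on $\operatorname{Ext}_R(F,D)$ and $\operatorname{Ext}_R(D,F)$ both as zero and invertibly, so these groups vanish. An extension of tame modules is therefore the direct sum of an extension of their finite parts and an extension of their divisible parts.
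\end{proof}

\subsection{Trace sequences}\label{subsec:seq}

If a permutation has $b_k$ cycles of length $k$, its $n$-th power has $\sum b_k\sigma^k_n$ fixed points. We shall also use
\begin{equation}\label{eq:sign}
(-1)^n\sigma^k_n=\begin{cases}\sigma^k_n&\text{if $k$ is even,}\\ \sigma^{2k}_n-\sigma^k_n&\text{if $k$ is odd.}\end{cases}
\end{equation}
Every cyclotomic polynomial is a product of integer powers of polynomials $t^k-1$. So if the eigenvalues of a rational matrix are roots of unity, the traces of its powers form a finite integer combination of the $\sigma^k$. If such a combination vanishes at all odd $n$, only even $k$ occur in it: otherwise, evaluate it at the least odd $k$ which occurs.

The next lemma is known; see \cite{Li} for the realization statement when $\eps=-1$.

\begin{lemma}\label{lem:symp}
If an automorphism $C$ of a symplectic vector space multiplies the form by $\eps$, its eigenvalues can be listed as $\lambda_1,\eps/\lambda_1,\dots,\lambda_g,\eps/\lambda_g$. Any such list satisfying condition (b) of Theorem C is the spectrum on $H^1$ of a diffeomorphism of sign $\eps$ of the closed oriented surface of genus $g$.
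\end{lemma}
\begin{proof}
The generalized eigenspaces of $\lambda$ and $\eps/\lambda$ are dual. If $\lambda=\eps/\lambda$, this space is symplectic, hence of even dimension. This gives the first claim.

For the second, let $p$ be the polynomial in (b). On $G=\Z[s]/(p)$ let $\beta(x,y)$ be the coefficient of $s^{g-1}$ in $xy$. This is a unimodular symmetric form for which multiplication by $s$ is self-adjoint. On $G\oplus G$ put
$$\omega\big((x,y),(x',y')\big)=\beta(x,y')-\beta(y,x'),\qquad C(x,y)=(y,-\eps x+sy).$$
Then $\omega$ is unimodular and alternating, $C$ multiplies it by $\eps$, and the characteristic polynomial of $C$ is $\prod_j(t-\lambda_j)(t-\eps/\lambda_j)$. Every element of $Sp_{2g}(\Z)$ is induced by an orientation-preserving diffeomorphism \cite[Chapter 6]{FM}. If $\eps=-1$, compose with a fixed orientation-reversing one.
\end{proof}

\subsection{Colored trees}

An automorphism of a finite tree preserves its center, which is a vertex or an edge. An automorphism of a colored tree therefore fixes a vertex.

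Let $T$ be a colored tree. Suppose we are given finite-dimensional spaces $G_v$ and $G_e$ for its vertices and edges, and linear maps $\rho_{v,e}:G_v\to G_e$ for $v\in e$. Define
$$\delta:\bigoplus_vG_v\to\bigoplus_eG_e,\qquad(\delta p)_e=\rho_{v,e}(p_v)-\rho_{w,e}(p_w),$$
where $e$ joins $v\in J$ to $w\in J'$. For $v\in e$, let $T_{e,v}$ be the component containing $v$ of the graph obtained by deleting $e$. Let $P_{e,v}$ consist of the $p$ which vanish outside $T_{e,v}$ and satisfy $\delta p\in G_e$.

\begin{lemma}\label{lem:tree}
If $\delta$ is bijective, then for each vertex $v$, evaluation at $v$ is an isomorphism $\bigoplus_{e\ni v}P_{e,v}\to G_v$.
\end{lemma}
\begin{proof}
If $e$ has ends $v,w$, then $\delta^{-1}(G_e)=P_{e,v}\oplus P_{e,w}$. Thus the dimensions of all the $P_{e,v}$ add up to $\sum_v\dim G_v$, and it suffices to prove injectivity for each $v$.

Let $p=\sum_{e\ni v}p^e$, with $p^e\in P_{e,v}$, and assume $p_v=0$. Fix an edge $e$ with ends $v,w$. Let $q$ agree with $p$ on $T_{e,w}$ and vanish elsewhere. Then $\delta q\in G_e$. Since $p_v=0$, we have $(\delta q)_e=(\delta p)_e=(\delta p^e)_e$. Hence $q=p^e$. Their supports are disjoint, so $p^e=0$.
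\end{proof}

\subsection{Filtration pairs}\label{subsec:filt}

We use the following facts from \cite{FR}; see also \cite[Subsections 2.4 and 3.1]{HLR}. Every neighborhood of an isolated invariant set $X$ contains a \emph{filtration pair} $(N,L)$ homeomorphic to a finite simplicial pair. This means that $\overline{N\setminus L}$ is an isolating neighborhood of $X$, that $L$ is a neighborhood in $N$ of $\{x\in N:f(x)\notin\inte N\}$, and that
\begin{equation}\label{eq:filt}
f(L)\cap\overline{N\setminus L}=\emptyset.
\end{equation}
Let $P=N/L$, with base point $*$; if $L$ is empty, $*$ is an added point. The map $f$ induces a continuous map $\bar f:P\to P$ which sends a neighborhood of $*$ to $*$. The automorphism $h_r(f,X)$ is the Leray reduction of $\bar f_*$ on $H_r(P,*)$. Since $P$ is a finite complex, its eigenvalues are algebraic integers.

\section{The graph of an isolated invariant set}\label{sec:graph}

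\subsection{Germs}\label{subsec:germs}

Let $W^s$ be the stable set in a compact isolating neighborhood $N$. The compact sets $f^n(W^s)$ decrease to $X$, so they eventually lie in any given neighborhood of $X$. It follows that the germ of $W^s$ at $X$ does not depend on $N$. It is invariant under $f$, because $N\cap f^{-1}(W^s)=W^s$. The same holds for $W^u$, and $W^s\cap W^u=X$.

For germs $\mathcal O'\subset\mathcal O$ among those of the introduction, with $\mathcal O'$ possibly empty, put
$$\Hg^r(\mathcal O,\mathcal O')=\varinjlim_VH^r(V\cap\mathcal O,V\cap\mathcal O').$$
Here $V$ runs over the open neighborhoods of $X$ and cohomology is singular. This is an $R$-module with $t=f^*$, and $\Hf^r(\mathcal O,\mathcal O')$ is its finite part. As $t$ is multiplicative, finite parts are closed under cup products.

\subsection{Sectors}

In the rest of this section $X$ has finite type and we assume Theorem A.

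The space $\Hf^0(\mathcal O)$ is a finite-dimensional algebra of germs of locally constant functions. Each element satisfies a polynomial equation, so it takes finitely many values near $X$, and the indicator functions of its level sets belong to the algebra. The minimal idempotents thus form a basis. They define a finite partition of the germ $\mathcal O$ into open and closed pieces, which we call \emph{sectors}. The sectors are permuted by $f$, and multiplication by their idempotents splits $\Hf^*(\mathcal O)$ into a direct sum.

Let $J$, $J'$ and $E$ be the sets of sectors of $\cU$, $\cS$ and $\cE$. Each $e\in E$ lies in exactly one sector of $\cU$ and one sector of $\cS$, and we regard it as an edge joining them. We get a colored graph $\Gamma$, possibly with multiple edges, and an automorphism $\tau$ induced by $f$. The Mayer--Vietoris sequence begins
$$0\to\Hf^0(\cL)\to\Q^J\oplus\Q^{J'}\to\Q^E\to\Hf^1(\cL),$$
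and the map $\Q^J\oplus\Q^{J'}\to\Q^E$ is the coboundary of $\Gamma$. Hence
\begin{equation}\label{eq:graph}
H^0(\Gamma)\cong\Hf^0(\cL),\qquad H^1(\Gamma)\hookrightarrow\Hf^1(\cL).
\end{equation}
Finally, by Alexander duality, $\Hf^r(\cV,\cL)=H^r(M,M\setminus X)$ is dual to $\check H^{d-r}(X)$ through a pairing which $t$ multiplies by $\eps$.

\subsection{Acyclic continua}

\begin{proof}[Proof of (1)$\Rightarrow$(3) in Theorem B]
The sequence of $(\cV,\cL)$ shows that $\Hf^r(\cL)$ is $\Q$ for $r=0,d-1$ and zero otherwise. Since $d\ge3$, the graph $\Gamma$ is a tree by \eqref{eq:graph}. If $J$ were empty, $W^s$ would be a neighborhood of $X$ and $X$ would be an attractor. Similarly $J'\ne\emptyset$, so $\Gamma$ has an edge.

The sequence of $(\cV,\cU)$ gives
\begin{equation}\label{eq:shift}
\Hf^0(\cV,\cU)=0,\qquad\Hf^1(\cV,\cU)\cong\Q^J/\Q,\qquad\Hf^r(\cV,\cU)\cong\Hf^{r-1}(\cU)\quad(r\ge2).
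\end{equation}
The same holds for $\cS$ and $J'$. By Theorem A(i), this determines $h_0$ and $h_1$. The first pairing of Theorem A identifies $h_r(f,X)$ with $\eps t^{-1}$ acting on $\Hf^{d-r}(\cV,\cS)$. This gives the description of $h_{d-1}$ and the vanishing of $h_r$ for $r\ge d$.

Let $2\le r\le d-2$. Both $\Hf^{r-1}(\cL)$ and $\Hf^r(\cL)$ vanish, so the Mayer--Vietoris map
$$\Hf^{r-1}(\cU)\oplus\Hf^{r-1}(\cS)\to\Hf^{r-1}(\cE)$$
is bijective. Split these spaces by sectors and apply Lemma \ref{lem:tree}. Writing $v(e)$ for the end of $e$ in $J$, we obtain
$$\Hf^{r-1}(\cU)\cong\bigoplus_{e\in E}P_{e,v(e)}.$$
This decomposition is canonical, so $f^*$ maps the summand of $\tau(e)$ onto that of $e$. Its dual is the required decomposition for $h_r(f,X)$. The eigenvalues are algebraic integers by Subsection \ref{subsec:filt}.
\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of necessity in Theorem C]
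Let $v_n$ and $e_n$ be the numbers of elements of $J$ and of $E$ fixed by $\tau^n$. These are the traces of $t^n$ on $\Hf^0(\cU)$ and $\Hf^0(\cE)$. By Theorem A(ii), the traces of $t^n$ on $\Hf^2(\cU,\cE)$ and $\Hf^1(\cE)$ are $\eps^nv_n$ and $\eps^ne_n$. The same pairings show that $\Hf^r(\cU)=0$ for $r>2$ and $\Hf^r(\cE)=0$ for $r>1$.

Let $G$ be the image of $\iota:\Hf^1(\cU,\cE)\to\Hf^1(\cU)$, and let $C=t|_G$. Using the second pairing of Theorem A, put $\omega(\iota x,\iota y)=\langle\iota x,y\rangle$. This form is well defined and alternating, because $\iota x\smile y=x\smile y=-y\smile x$. It is non-degenerate because the pairing is perfect, and $C$ multiplies it by $\eps$. From the exact sequence
$$0\to G\to\Hf^1(\cU)\to\Hf^1(\cE)\to\Hf^2(\cU,\cE)\to\Hf^2(\cU)\to0$$
we obtain
\begin{equation}\label{eq:LU}
\sum_r(-1)^r\trace\big(t^n\,|\,\Hf^r(\cU)\big)=(1+\eps^n)v_n-\eps^ne_n-\trace C^n.
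\end{equation}
By \eqref{eq:lef}, Theorem A(i) and the sequence of $(\cV,\cU)$, the left side is $\Lambda(f^n|_X)-i(f^n,X)$. Therefore
\begin{equation}\label{eq:main}
i(f^n,X)-\Lambda(f^n|_X)=\eps^ne_n-(1+\eps^n)v_n+\trace C^n.
\end{equation}
By \eqref{eq:sign}, the first two terms on the right form a finite integer combination $\sum a_k\sigma^k_n$. If $\eps=-1$ and $k$ is odd, then $-a_k$ is the number of $k$-cycles of $\tau$ in $E$. This proves (a).

Next we locate the eigenvalues of $C$. By excision, $\iota$ factors as
$$\Hf^1(\cU,\cE)\cong\Hf^1(\cL,\cS)\to\Hf^1(\cL)\to\Hf^1(\cU),$$
so $G$ is a subquotient of $\Hf^1(\cL)$. Let $m(\lambda)$ be the multiplicity of $\lambda$ in $\check H^1(X)$. The exact sequence $\check H^1(X)\to\Hf^1(\cL)\to\Hf^2(\cV,\cL)$ and Alexander duality show that $\lambda$ has multiplicity at most $m(\lambda)+m(\eps/\lambda)$ in $G$. List the spectrum of $C$ in pairs as in Lemma \ref{lem:symp}. The pair $\{\lambda,\eps/\lambda\}$ occurs at most $m(\lambda)+m(\eps/\lambda)$ times if its members differ, and at most $m(\lambda)$ times if they coincide. We can thus choose one member $\lambda_j$ of each pair so as to get a subfamily of the spectrum on $\check H^1(X)$. Now \eqref{eq:main} becomes \eqref{eq:C}.

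The square of the polynomial in (b) is the characteristic polynomial of $C+\eps C^{-1}$. Being monic, the polynomial in (b) therefore has rational coefficients. If $\check H^1(X;\Z)$ is finitely generated, the $\lambda_j$ are algebraic units, so these coefficients are integers.
\end{proof}

\section{Radial models and realization}\label{sec:radial}

\subsection{The models}

We use the skew products of \cite{LRS,HLR}, also allowing their center to be a manifold. Let $X$ be a compact smooth $d$-dimensional submanifold of $\R^d$ with boundary $F$, and let $h$ be a homeomorphism of $X$. Identify an outer collar with $F\times[-\infty,\infty)$, where $F=F\times\{-\infty\}$. Alternatively, let $X$ be the origin, let $h$ be a homeomorphism of $F=S^{d-1}$, and identify $\R^d\setminus X$ with $F\times\R$ by logarithmic polar coordinates.

Let $l\subset F$ be a compact submanifold of codimension zero with $h(l)\subset\inte l$. The set $\Omega=\bigcup_{n\ge0}h^{-n}(l)$ is open and invariant. Choose a continuous $\theta:F\to\R$ which is positive on $l$ and negative on $F\setminus\Omega$. Define
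$$f(z,y)=(h(z),y+\theta(z))$$
on $F\times\R$, and extend it to $X$ by $h$, or by fixing the origin. This is a local homeomorphism with the same sign as $h$.

\begin{lemma}\label{lem:radial}
The set $X$ is isolated for $f$, and the action of $f^*$ on $\Hf^*(\cU)$ is dual to the Leray reduction of $h_*$ on $H_*(l)$.
\end{lemma}
\begin{proof}
If $z\in\Omega$, the coordinate $y$ tends to $+\infty$ along the forward orbit of $(z,y)$. If $z\notin\Omega$, it decreases to $-\infty$ along the forward orbit and tends to $+\infty$ along the backward orbit. So $X\cup\{y\le0\}$ isolates $X$, and $\cU$ is the germ of $\Omega\times\R$. Hence $\Hg^*(\cU)=H^*(\Omega)$, with $t=h^*$. Finally, $H_*(\Omega)=\varinjlim H_*(h^{-n}(l))$ is the Leray reduction of $h_*$ on $H_*(l)$.
\end{proof}

To draw a tree on a closed connected manifold $F$ of dimension at least two, let $T$ be a finite tree with a root $v_0$. In a coordinate ball choose round closed balls $B_e$, one for each edge. We require $B_{e'}\subset\inte B_e$ if $e$ lies between $v_0$ and $e'$, and we require two balls to be disjoint if neither edge lies between $v_0$ and the other. Their boundaries cut $F$ into compact regions $F_v$ indexed by the vertices. The region $F_{v_0}$ is $F$ with some balls removed. Every other region is a sphere with some balls removed.

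\begin{lemma}\label{lem:balls}
Let $\tau$ be an automorphism of $T$ fixing $v_0$. Every diffeomorphism of $F$ is isotopic to one which maps $F_v$ onto $F_{\tau(v)}$ for all $v$.
\end{lemma}
\begin{proof}
By the disc theorem \cite[Chapter 8]{Hi}, two equally large ordered families of disjoint smooth balls in the interior of a connected manifold of dimension at least two are related by a compactly supported isotopy. Use this first to arrange that $B_e$ is mapped onto $B_{\tau(e)}$ for the edges at $v_0$. Repeat inside each $B_{\tau(e)}$, by induction on the distance to $v_0$.
\end{proof}

\subsection{Realization in dimension three}

\begin{proposition}\label{prop:real3}
Let $Y\subset\R^3$ be a compact connected smooth $3$-manifold. Let $h_0$ be a diffeomorphism of $Y$ of sign $\eps$ which preserves a component $F$ of $\partial Y$, and let $C$ be its action on $H^1(F)$. Given integers $a_k$ satisfying (a), there is a local homeomorphism $f$ of sign $\eps$ for which $Y$ is an isolated invariant set, $f|_Y$ is isotopic to $h_0$, and
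$$i(f^n,Y)-\Lambda(f^n|_Y)=\sum_ka_k\sigma^k_n+\trace C^n\qquad(n\ge1).$$
\end{proposition}
\begin{proof}
We first find a colored tree, with an automorphism $\tau$ fixing some $v_0\in J$, such that
$$\eps^ne_n-(1+\eps^n)v_n=\sum_ka_k\sigma^k_n,$$
where $v_n$ and $e_n$ again count the fixed points of $\tau^n$ in $J$ and $E$. Let $c=1$ if $\eps=1$ and $c=2$ if $\eps=-1$. Start with $v_0$ joined to a $c$-cycle of vertices of $J'$. The left side is then $-\sigma^1$ or $0$, respectively. We have two operations:
\begin{itemize}
\item attaching a $k$-cycle of leaves to $v_0$ adds $\eps^n\sigma^k_n$;
\item if $c$ divides $k$, attaching a $k$-cycle of leaves equivariantly to the original $c$-cycle adds $-\sigma^k_n$.
\end{itemize}
For $\eps=1$ these yield every finite integer combination. For $\eps=-1$ and odd $k$, the first operation adds $\sigma^{2k}-\sigma^k$, so it yields any prescribed $a_k\le0$. The even coefficients can then be adjusted freely.

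Draw the tree on $F$ with root $v_0$, and let $l=\bigcup_{v\in J}F_v$. By Lemma \ref{lem:balls}, after an isotopy of $Y$ we may assume that $h_0$ permutes the regions according to $\tau$. The components of $l$ and $\partial l$ are indexed by $J$ and $E$. All regions but $F_{v_0}$ are planar, so the image of $H^1(l,\partial l)\to H^1(l)$ is equivariantly isomorphic to $H^1(F)$. The computation of \eqref{eq:LU}, with ordinary duality for $(l,\partial l)$, gives
$$\Lambda(h_0^n|_l)=(1+\eps^n)v_n-\eps^ne_n-\trace C^n.$$
Compose $h_0$ with a small isotopy pushing $l$ into its interior along a collar, and form the radial model. By Lemma \ref{lem:radial}, Theorem A and \eqref{eq:lef}, we get $i(f^n,Y)=\Lambda(f^n|_Y)-\Lambda(h_0^n|_l)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem C]
Let $\phi$ be the diffeomorphism of a closed surface $F$ given by Lemma \ref{lem:symp}. Apply Proposition \ref{prop:real3} to $Y=F\times[0,1]\subset\R^3$ and $h_0=\phi\times\mathrm{id}$.
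\end{proof}

\subsection{Realization of the graded index}

The implication (2)$\Rightarrow$(1) in Theorem B is trivial. The remaining one uses handles to realize integer matrices, a classical idea in dynamics; see for instance \cite{SS}.

\begin{proof}[Proof of (3)$\Rightarrow$(2) in Theorem B]
Put $m=d-1$. By Lemma \ref{lem:radial} and \eqref{eq:shift}, it suffices to find a homeomorphism $h$ of $S^m$ of sign $\eps$ and a submanifold $l$ as in that lemma, neither empty nor the whole sphere, such that $h_*$ on $\widetilde H_{r-1}(l)$ is conjugate to $u_r$ for every $r\ge1$. The fixed point obtained has trivial index in degrees $0$ and $d$, so it is neither an attractor nor a repeller.

\smallskip
\emph{Step 1: integer matrices.} Let $2\le r\le d-2$, and let $e$ be an edge of period $k$. The rational canonical form of $u_r^k|H_{r,e}$ has integer entries, since its eigenvalues are algebraic integers. Take a basis giving this form and transport it by $u_r,\dots,u_r^{k-1}$. Doing so for one edge in each orbit, we obtain bases $\mathcal B_{r,e}$ of the spaces $H_{r,e}$ such that $u_r$ has an integer matrix in the basis $\mathcal B_r=\bigcup_e\mathcal B_{r,e}$.

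\smallskip
\emph{Step 2: the set $l$.} Subdivide each edge of the tree at its midpoint, and draw the result on $S^m$, taking as root an original vertex fixed by $\tau$. Let $K_0$ and $K_0'$ be the unions of the regions of $J$ and of $J'$. The region $Z_e$ of the midpoint of $e$ is a cylinder $S^{m-1}\times[0,1]$ joining $K_0$ to $K'_0$. Lemma \ref{lem:balls} provides a diffeomorphism $\phi_0$ of sign $\eps$ which permutes the regions according to $\tau$.

The reduced homology of $K_0$ lies in degrees $0$ and $m-1$. In degree $0$, the map $\phi_0$ acts as $u_1$. The components of $S^m\setminus K_0$ are indexed by $J'$, so by Alexander duality $\phi_0$ acts in degree $m-1$ as $u_{d-1}$.

Give $Z_e$ a handle decomposition, relative to $Z_e\cap K_0$, with one standard cancelling pair of indices $r-1$ and $r$ for every $b\in\mathcal B_{r,e}$ and every $r$. Different pairs are attached on disjoint discs. Let $D_b$ be the core of the lower handle, prolonged to $K_0$. Let $D'_b$ be the cocore of the upper handle, prolonged to $K'_0$. These discs have dimensions $r-1$ and $m-r$, both at most $m-2$. Put
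$$K=K_0\cup\bigcup_bD_b,\qquad K'=K'_0\cup\bigcup_bD'_b.$$
Let $l$ be the union of $K_0$, a collar of it, and all lower handles. Then $l$ and $\overline{S^m\setminus l}$ are mapping cylinder neighborhoods of $K$ and $K'$. In particular, the inclusions $K\subset l\subset S^m\setminus K'$ are homotopy equivalences, and we use them to identify homology groups.

Each $D_b$, closed up by a disc in $\partial K_0$, gives a sphere $z_b$. Up to homotopy, $K$ is $K_0$ with these spheres wedged on. So for $2\le r\le d-2$, the $z_b$ with $b\in\mathcal B_r$ form a basis of $H_{r-1}(K)$. Because the two handles of a pair cancel, $z_b$ is homologous in $S^m\setminus K'$ to a meridian sphere of $D'_b$.

\smallskip
\emph{Step 3: the action on homology.} Follow $\phi_0$ by a compression of each cylinder towards $K_0$. We get a diffeomorphism $\phi$, equal to $\phi_0$ on $K_0$, which maps $K$ into a collar neighborhood of $K_0$ disjoint from $K'$. The map
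$$\phi_*:H_*(K)\to H_*(S^m\setminus K')$$
is as required in degrees $0$ and $m-1$, and it sends every $z_b$ to zero.

Let $b\in\mathcal B_{r,e}$ and $b'\in\mathcal B_{r,\tau(e)}$. Both $\phi(D_b)$ and $D'_{b'}$ lie in $Z_{\tau(e)}$. Choose a small $r$-disc $\Delta$ which misses $\phi(K)$ and meets $K'$ only at its center, transversely, in $D'_{b'}$. The interior of $Z_{\tau(e)}$ is connected and meets $\phi(K)\cup K'$ in codimension at least two. Hence there is an arc in it from $\phi(D_b)$ to $\partial\Delta$ whose interior misses $\phi(K)\cup K'\cup\Delta$.

Push a small piece of $\phi(D_b)$ along a thin $r$-dimensional band following this arc, and then across $\Delta$. This is an ambient isotopy supported in $Z_{\tau(e)}$ which fixes the rest of $\phi(K)$. At its end the image of $K$ again misses $K'$, and $\pm z_{b'}$ has been added to $\phi_*(z_b)$. Both signs are available: since $r<m$, the band can be given a half twist. After finitely many such moves, $\phi_*$ has the matrix of $u_r$ in degree $r-1$ for all $2\le r\le d-2$.

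\smallskip
\emph{Step 4: trapping $l$.} Choose a compact neighborhood $O$ of $K$ with $\phi(O)\cap K'=\emptyset$. Pushing along the lines of the two mapping cylinders gives homeomorphisms $\psi_1,\psi_2$ of $S^m$, isotopic to the identity relative to $K\cup K'$, with $\psi_1(l)\subset O$ and $\psi_2(\phi(O))\subset\inte l$. Then $h=\psi_2\phi\psi_1$ has sign $\eps$, maps $l$ into its interior, and acts on $H_*(l)$ as $\phi_*$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

Fix $(N,L)$, $P$ and $\bar f$ as in Subsection \ref{subsec:filt}, and take stable and unstable sets in $\overline{N\setminus L}$. The open neighborhood $O=(\inte N)\setminus L$ of $X$ is also an open subset of $P$. Consider the subsets
$$A=\{x\in P:\bar f^n(x)\ne*\text{ for all }n\ge0\},\qquad B=\bigcap_{n\ge0}\bar f^n(P).$$
By \eqref{eq:filt}, we have $A=W^s$ and $B\setminus\{*\}=W^u\setminus L$. Both $A$ and $B$ are compact, $A\cap B=X$, and $\bar f^{-1}(A)=A$.

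\subsection{The index as cohomology with supports in the stable set}

The proof below uses that polynomials with non-zero constant term act invertibly on the cohomology of a basin of attraction relative to its attractor. This idea is developed, through power series, in \cite{HRS}.

\begin{proposition}\label{prop:index}
The module $\Hg^*(\cV,\cU)$ is isomorphic to $H^*(P,P\setminus A)[t^{-1}]$, where $t=\bar f^*$. It is tame, and its finite part maps isomorphically onto $H^*(P,*)[t^{-1}]$.
\end{proposition}
\begin{proof}
Let $V\subset O$ be an open neighborhood of $X$, and choose $n$ with $\bar f^n(A)\subset V$. Then $V'=\bar f^{-n}(V)$ is an open neighborhood of $A$. The map $\bar f^n$ and excision give
$$s:H^*(V,V\setminus A)\to H^*(V',V'\setminus A)\cong H^*(P,P\setminus A).$$
Restriction to $V$ followed by $s$ equals $t^n$. Also, the germ of $s(a)$ is $t^n$ applied to the germ of $a$. So the map $H^*(P,P\setminus A)\to\Hg^*(\cV,\cU)$ becomes bijective after inverting $t$.

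Since $\bar f$ collapses a neighborhood of $*$, every compact subset of $P\setminus A$ is sent to $*$ by some iterate. Thus each element of $H_*(P\setminus A,*)$ is killed by a power of $\bar f_*$. A polynomial in $\bar f_*$ with non-zero constant term is then invertible on this space, and its transpose is invertible on the dual space $H^*(P\setminus A,*)$. Consequently $H^*(P\setminus A,*)[t^{-1}]$ is a $\Q(t)$-vector space. Now localize the sequence of the triple $(P,P\setminus A,*)$. As $H^*(P,*)$ is finite-dimensional, Lemma \ref{lem:tame} gives the remaining claims.
\end{proof}

The module $H^r(P,*)[t^{-1}]$ is dual to $h_r(f,X)$, and $\Hg^*(\cV)=\check H^*(X)$ by continuity of \v{C}ech cohomology. This proves (i).

Applied to $f^{-1}$, the proposition shows that $\Hg^*(\cV,\cS)$ is tame. Since $X$ has finite type, $\Hg^*(\cV)$ and $\Hg^*(\cV,\cL)$ are finite-dimensional. Direct limits are exact, so Lemma \ref{lem:tame} shows successively that the cohomologies of $\cL$, $\cU$, $\cS$, of $\cE$, and of all pairs are tame. By the same lemma, all the exact sequences pass to finite parts.

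\subsection{The first pairing}

Let $o_X\in H_d(V,V\setminus X)$ be the fundamental class along $X$. Evaluation on it defines a linear form $I_\cV$ on $\Hg^d(\cV,\cL)$, with $I_\cV\circ t=\eps I_\cV$. For $a\in\Hg^r(\cV,\cU)$ and $b\in\Hg^{d-r}(\cV,\cS)$, put $\langle a,b\rangle=I_\cV(a\smile b)$.

We use duality in the following form \cite[VIII.7]{Do}. For compact sets $K'\subset K$ in $M$, cap product with the fundamental class is an isomorphism
\begin{equation}\label{eq:alex}
\check H^r(K,K')\cong H_{d-r}(M\setminus K',M\setminus K).
\end{equation}
The next statement is the germ version of \cite{Sz}. The use of the compactified unstable set $B$ to detect the index goes back to \cite{RS}.

\begin{proposition}\label{prop:pair}
The pairing $\Hf^r(\cV,\cU)\times\Hf^{d-r}(\cV,\cS)\to\Q$ is perfect.
\end{proposition}
\begin{proof}
By the symmetry between $f$ and $f^{-1}$, it suffices to show that a non-zero $a\in\Hf^r(\cV,\cU)$ pairs non-trivially with some element of $\Hf^{d-r}(\cV,\cS)$. After applying a power of $t$, we may assume that $a$ is the germ of a class $\hat a\in H^r(P,P\setminus A)$. By Proposition \ref{prop:index}, its image $\bar a\in H^r(P,*)$ is not killed by any power of $t$.

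The restriction of $\bar a$ to $\check H^r(B,*)$ is non-zero. Otherwise $\bar a$ would vanish on a neighborhood of $B$. Such a neighborhood contains $\bar f^n(P)$ for large $n$, and we would get $t^n\bar a=0$.

Choose an open neighborhood $V$ of $X$ with compact closure in $O$. Put $K=B\cap\overline V$ and $K'=K\setminus V$. Since $B\setminus V$ misses $A$, the class $\hat a$ restricts to an element of
$$\check H^r(B,B\setminus V)\cong\check H^r(K,K').$$
This element is non-zero, because its image in $\check H^r(B,*)$ is non-zero. It is represented on the neighborhood pair $(O,O\setminus A)$ of $(K,K')$, and $A\cap K=X$. So its image under \eqref{eq:alex} and excision is
$$\hat a\frown o_X\in H_{d-r}(V,V\setminus W^u).$$
This class is non-zero. Hence some $b\in H^{d-r}(V,V\setminus W^u)$ has a germ with $\langle a,b\rangle\ne0$.

It remains to replace this germ by its finite component. Let $q\ne0$ be a polynomial with $q(t)a=0$. Every element of the divisible part of $\Hg^{d-r}(\cV,\cS)$ has the form $q(\eps t^{-1})c$, and
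$$\langle a,q(\eps t^{-1})c\rangle=\langle q(t)a,c\rangle=0.$$
So the finite component of $b$ pairs non-trivially with $a$.
\end{proof}

\subsection{The other two pairings}

Excision identifies $\Hf^*(\cU,\cE)$ with $\Hf^*(\cL,\cS)$. Using the coboundaries $\delta$ of the triple $(\cV,\cL,\cS)$ and of the pair $(\cU,\cE)$, define
$$I_\cU=I_\cV\circ\delta:\Hf^{d-1}(\cU,\cE)\to\Q,\qquad I_\cE=I_\cU\circ\delta:\Hf^{d-2}(\cE)\to\Q.$$
The second and third pairings are $I_\cU(x\smile y)$ and $I_\cE(x\smile y)$. By naturality, $t$ multiplies them by $\eps$.

Pair the sequence of $(\cV,\cU)$ with that of $(\cV,\cL,\cS)$, column by column:
$$\begin{array}{ccccccc}
\Hf^r(\cV,\cU)&\to&\Hf^r(\cV)&\to&\Hf^r(\cU)&\to&\Hf^{r+1}(\cV,\cU)\\[3pt]
\Hf^{d-r}(\cV,\cS)&\leftarrow&\Hf^{d-r}(\cV,\cL)&\leftarrow&\Hf^{d-1-r}(\cU,\cE)&\leftarrow&\Hf^{d-1-r}(\cV,\cS).
\end{array}$$
Corresponding arrows are adjoint up to sign. For the first pair this is naturality of the cup product. For the other two it is the Leibniz rule for the coboundary \cite[VII.8]{Do}. For example, for the last pair let $x$ be a cocycle on $V\cap\cU$, extend it to a cochain $\tilde x$ on $V$, and let $z$ be a cocycle on $V$ which vanishes on $V\cap\cS$. Then $\tilde x\smile z$ vanishes on $V\cap\cS$, restricts to $x\smile z$ on $V\cap\cU$, and has coboundary $\delta\tilde x\smile z$.

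The first and last columns are perfectly paired by Proposition \ref{prop:pair}. The second is perfectly paired by \eqref{eq:alex} with $K=X$ and $K'=\emptyset$. This holds for all $r$, so the five lemma shows that the third column is perfectly paired.

Now pair the sequence of $(\cU,\cE)$ with itself:
$$\begin{array}{ccccccc}
\Hf^r(\cU,\cE)&\to&\Hf^r(\cU)&\to&\Hf^r(\cE)&\to&\Hf^{r+1}(\cU,\cE)\\[3pt]
\Hf^{d-1-r}(\cU)&\leftarrow&\Hf^{d-1-r}(\cU,\cE)&\leftarrow&\Hf^{d-2-r}(\cE)&\leftarrow&\Hf^{d-2-r}(\cU).
\end{array}$$
The arrows are adjoint up to sign for the same reasons. We have just seen that all columns except the third are perfectly paired. By the five lemma, so is the third. This completes the proof of Theorem A. \qed

\section{Further remarks}\label{sec:remarks}

Isolation cannot be dropped from Theorem C. Graff and Top\'or \cite{GT} showed that, without it, every sequence satisfying Dold's congruences is the index sequence of a fixed point of an orientation-reversing homeomorphism of $\R^3$. We now examine the other features of our statements.

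\medskip
\emph{The correction term in Corollary \ref{cor:ineq}.} Let $X$ be a handlebody of genus two, and let $b$ be a positive integer. Take an orientation-reversing diffeomorphism of $X$ with characteristic polynomial $t^2-bt-1$ on $H^1(X)$, and form the radial model with $l=\partial X$. Both eigenvalues satisfy $\lambda-\lambda^{-1}=b$. In \eqref{eq:main} there are no edges and $C$ is the action on $H^1(\partial X)$. So $i(f,X)=\Lambda(f|_X)+2b$, and equality holds in the corollary.

\medskip
\emph{Sets of infinite type.} One might hope to remove the finite type hypothesis by computing the Lefschetz number on the finite part of $\check H^*(X)$. The following example shows that Corollary \ref{cor:ineq} would then fail.

Regard $S^3$ as the unit sphere of $\R\times\R\times\mathbb C$, with coordinates $(x,y,z)$. The set $Z=\{xy=0\}$ consists of four discs with a common boundary. Let $\gamma$ be an orientation-reversing circle homeomorphism with an open interval $I$ whose iterates are pairwise disjoint. Put
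$$\phi(x,y,\rho e^{i\alpha})=(-x,-y,\rho e^{i\gamma(\alpha)}).$$
Obtain a $\phi$-invariant continuum $X$ by removing from each of the four discs all the sets
$$\{1/3<|z|<2/3,\ \arg z\in\gamma^n(I)\},\qquad n\in\Z.$$
Let $\chi\ge0$ be a smooth function which vanishes exactly on $X$. Let $f$ be the time-one map of $\chi\nabla(xy)$ followed by $\phi$. It reverses orientation.

The function $xy$ increases strictly under $f$, except on $X$ and at its four extremal points, which are not fixed. So $\{|xy|\le1/4\}$ isolates $X$, and $X$ contains all fixed points. The Lefschetz theorem on $S^3$ gives $i(f,X)=2$. On the other hand, consider the exact sequence
$$0\to\check H^1(X)\to H^2_c(Z\setminus X)\to H^2(Z)\to\check H^2(X)\to0.$$
The $R$-module $H^2_c(Z\setminus X)$ is free, and it maps onto $H^2(Z)$ because every disc has holes. Hence $\check H^2(X)=0$ and $\check H^1(X)$ has no finite part. The proposed bound would be $1$.

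\medskip
\emph{Integer coefficients.} Theorem B does not extend literally to the integral index, by which we mean $H_*(P,*;\Z)[t^{-1}]$. Consider the graded module which is $(\Z/2)^3$ in degree $2$, with $t$ a single unipotent Jordan block, and zero in all other degrees. It has the decomposition required in (3), for the tree with one edge. We claim that it is not the index of an isolated invariant fixed point in any dimension.

Suppose it were. The proof of Theorem A works over any field, so use $\Z/2$. The Bockstein $Sq^1$ would be an isomorphism from degree $2$ to degree $3$ of the cohomological index. It commutes with the isomorphisms of Proposition \ref{prop:index} and \eqref{eq:shift}. So $Sq^1:\Hf^1(\cU)\to\Hf^2(\cU)$, which is the cup square, would be bijective. The formula $a\cdot b=(Sq^1)^{-1}(a\smile b)$ then defines a commutative bilinear product on $\Hf^1(\cU)$, preserved by $t$, with $a\cdot a=a$.

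Put $\nu=t-1$, and choose a basis $x,y,z$ with $\nu x=0$, $\nu y=x$ and $\nu z=y$. We have $\nu(x\cdot y)=x$, so $x\cdot y\in y+\langle x\rangle$. Next, $\nu(x\cdot z)=x\cdot y$, so $x\cdot z\in z+\langle x,y\rangle$. Finally,
$$\nu(y\cdot z)=y+x\cdot y+x\cdot z\in z+\langle x,y\rangle.$$
This is impossible, since the image of $\nu$ is $\langle x,y\rangle$. Thus torsion is subject to further restrictions coming from cup products. We do not know a complete list of the integral indices of fixed points.

\begin{thebibliography}{99}

\bibitem{Do} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FR} J. Franks and D. Richeson, Shift equivalence and the Conley index, \emph{Trans. Amer. Math. Soc.} 352 (2000), 3305--3322.

\bibitem{GT} G. Graff and P. Top\'or, Fixed point indices of iterates of orientation-reversing homeomorphisms, arXiv:2409.08753.

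\bibitem{HLR} L. Hern\'andez-Corbato, P. Le Calvez and F. R. Ruiz del Portal, About the homological discrete Conley index of isolated invariant acyclic continua, \emph{Geom. Topol.} 17 (2013), 2977--3026; arXiv:1302.1137.

\bibitem{HRS} L. Hern\'andez-Corbato, F. R. Ruiz del Portal and J. J. S\'anchez-Gabites, Infinite series in cohomology: attractors and Conley index, arXiv:1802.02521.

\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{LRS} P. Le Calvez, F. R. Ruiz del Portal and J. M. Salazar, Indices of the iterates of $\R^3$-homeomorphisms at fixed points which are isolated invariant sets, \emph{J. London Math. Soc.} 82 (2010); arXiv:0905.0088.

\bibitem{Li} L. Liechti, On the arithmetic and the geometry of skew-reciprocal polynomials, \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem{RS} J. W. Robbin and D. Salamon, Dynamical systems, shape theory and the Conley index, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988), 375--393.

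\bibitem{SS} M. Shub and D. Sullivan, Homology theory and dynamical systems, \emph{Topology} 14 (1975), 109--132.

\bibitem{Sz} A. Szymczak, A cup product pairing and time-duality for discrete dynamical systems, \emph{Topology} 37 (1998), 1299--1311.

\end{thebibliography}

\end{document}
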